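# A short proof that semicomputable compact manifolds are computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iljazović proved that, in any computable metric space, a semicomputable compact manifold with semicomputable boundary is computable. We give a proof of about a page. The algorithm searches for a polynomial in distance functions that satisfies three inequalities. The Stone–Weierstrass theorem supplies the polynomial, and Brouwer's fixed point theorem shows that it certifies a point of the manifold. Interior and boundary points are treated by the same argument.

## 1. The theorem

A *computable metric space* is a metric space $(X,d)$ with a dense sequence $(\alpha_i)$ such that the reals $d(\alpha_i,\alpha_j)$ are computable uniformly in $i,j$. We assume neither completeness nor local compactness. A *rational ball* is an open ball $B(\alpha_i,q)$ with $q>0$ rational, coded by $(i,q)$.

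A compact set $C\subseteq X$ is *semicomputable* if the finite lists of rational balls that cover $C$ form a computably enumerable (c.e.) set. It is *computable* if, in addition, the rational balls that meet $C$ form a c.e. set.

Let $n\ge1$ and $H=\{y\in\mathbb R^n: y_n\ge0\}$. A *chart* of a space $S$ is a homeomorphism $\varphi$ from an open set $U\subseteq S$ onto a relatively open subset of $H$. The space $S$ is an *$n$-manifold with boundary* if the domains of its charts cover it. Its *boundary* $\partial S$, which may be empty, consists of the points $z$ such that $\varphi_n(z)=0$ for some chart. It is standard that the choice of chart does not matter:

$$U\cap\partial S=\{z\in U:\varphi_n(z)=0\}\quad\text{for every chart }\varphi:U\to H. \tag{$*$}$$

For completeness, the appendix derives $(*)$ from Brouwer's theorem.

**Theorem** (Iljazović [3, Theorem 6.1]). *Let $S$ be a compact subset of a computable metric space, and suppose that $S$ is a manifold with boundary. If $S$ and $\partial S$ are semicomputable, then $S$ is computable.*

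In particular, a semicomputable compact manifold is computable if its boundary is computable or empty. The manifold is only topological, and its charts need not be computable.

## 2. Previous proofs and what is new

Miller [1] proved the theorem for spheres and balls in Euclidean space, using homology. Iljazović [2] extended these cases to more general ambient spaces. I know of three approaches to manifolds.

**Chains.** The original proof [3] covers a coordinate cube by an $n$-dimensional grid of small open sets. It uses a form of Brouwer's theorem to show that certain members of the grid meet $S$. It needs formal diameters, formal disjointness, codes for grids and Hausdorff approximations. Interior and boundary points are handled by separate theorems, whose searches have six and nine conditions respectively. Iljazović and Sušić [4] adapted the method to computable topological spaces.

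**Minimal invariants.** Amir and Hoyrup [6] show that the conclusion holds for any pair that is minimal for a $\Sigma^0_2$ topological invariant. They obtain such invariants from the theory of absolute neighbourhood retracts (ANRs), and prove minimality for connected compact manifolds [6, §8.2]. This gives additional information but, as they point out, relies heavily on the homology and cohomology of manifolds.

**The $\epsilon$-surjection property.** For finite simplicial pairs in the Hilbert cube, Amir and Hoyrup [5] detect that an open set meets the space by deleting it and searching for a non-surjective map into the space that is close to the identity. The search is made effective through ANR theory. In [7] they extend the topological analysis to a class of pairs that includes compact manifolds.

**What is new.** The contribution is the proof, which to my knowledge has not appeared before. The idea of searching for a map that omits a value comes from [5]. Here the search takes place in a single chart, and the maps take values in $\mathbb R^n$. This has three consequences.

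- The maps can be taken to be polynomials in distance functions, so they are finite objects and no retraction onto $S$ is needed.
- Correctness of the test is one direct application of Brouwer's theorem.
- The boundary costs one sign condition and no separate argument.

The proof uses no grids, homology, ANRs or embedding into the Hilbert cube, and no result from [1–7]. The fixed point step is the classical argument that a map close to the identity has a zero, with a sign condition of Poincaré–Miranda type. Stability of zeros is also combined with polynomial approximation in Kulpa's proof of invariance of domain [8].

We use two textbook theorems.

- **Brouwer.** Every continuous self-map of a nonempty compact convex subset of $\mathbb R^n$ has a fixed point.
- **Stone–Weierstrass.** On a compact metric space, an algebra of continuous real functions that contains the constants and separates points is uniformly dense in the continuous real functions.

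## 3. The proof

Put $\delta_j(z)=\min\{1,d(z,\alpha_j)\}$. A *polynomial* will mean a function $X\to\mathbb R$ given as a polynomial with rational coefficients in finitely many of the $\delta_j$. A *polynomial map* $X\to\mathbb R^n$ is an $n$-tuple of polynomials. These are finite expressions, so they can be listed effectively. We write $|\cdot|$ for the Euclidean norm.

**Lemma.**

*(a) Every continuous map from a compact set $K\subseteq X$ to $\mathbb R^n$ is a uniform limit of polynomial maps.*

*(b) Let $C$ be semicomputable. Given sets $O_1,\dots,O_k$, each of which is a rational ball or a set $\{h>0\}$ with $h$ a polynomial, one can semidecide whether $C\subseteq O_1\cup\dots\cup O_k$.*

*Proof.* (a) The $\delta_j$ separate points because $(\alpha_j)$ is dense. Apply Stone–Weierstrass to each coordinate, and approximate the real coefficients by rationals.

(b) A product of $m$ of the functions $\delta_j$ is $m$-Lipschitz, so from $h$ we can compute a rational Lipschitz constant $L$. The set $\{h>0\}$ is the union of the balls $B(\alpha_i,q)$ with $h(\alpha_i)>Lq$. Indeed, $h$ is positive on each such ball, and if $h(z)>0$, then every rational ball containing $z$ with $2Lq<h(z)$ qualifies. Hence we can enumerate rational balls whose union is $O_1\cup\dots\cup O_k$. By compactness, $C$ lies in this union if and only if finitely many of these balls cover it, which is semidecidable. ∎

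**Proof of the Theorem.** It suffices to find, for each $x\in S$, an open neighbourhood $V$ of $x$ in $S$ and a c.e. set $E$ of rational balls such that, for every rational ball $B$,

$$B\cap V\neq\emptyset\ \Longrightarrow\ B\in E\ \Longrightarrow\ B\cap S\ne\emptyset .$$

Finitely many of the sets $V$ then cover $S$, and the union of the corresponding sets $E$ is exactly the set of rational balls that meet $S$.

**Setup.** Take a chart $\varphi:U\to H$ with $x\in U$. Choose a rational ball $B(\alpha_j,\rho)$ containing $x$, with $\rho<1$ so small that

$$K=S\setminus W\subseteq U,\qquad\text{where } W=\{\delta_j-\rho>0\}.$$

Then $K$ is a compact neighbourhood of $x$ in $S$, so $\varphi(K)$ is a neighbourhood of $\varphi(x)$ in $H$. After multiplying $\varphi$ by a large positive constant, we may assume that

$$D=\{y\in H:|y-c|\le3\}\subseteq\varphi(K),\qquad\text{where } c=\varphi(x).$$

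Let $V=\{z\in U:|\varphi(z)-c|<1\}$. By Lemma (a), fix a polynomial map $g$ with

$$|\varphi-c-g|<1\quad\text{on }K.$$

**The test.** Let $E$ be the set of rational balls $B$ for which there is a polynomial map $f:X\to\mathbb R^n$ such that

1. $|f-g|<2$ on $K$;
2. $f_n<0$ on $K\cap\partial S$;
3. $|f|>0$ on $K\setminus B$.

These conditions say, respectively, that

$$S\subseteq W\cup\{4-|f-g|^2>0\},\qquad \partial S\subseteq W\cup\{-f_n>0\},\qquad S\subseteq W\cup B\cup\{|f|^2>0\}.$$

By Lemma (b) they are semidecidable in $(f,B)$. Hence $E$ is c.e.

**If $B$ meets $V$, then $B\in E$.** The set $\varphi(B\cap V)$ is nonempty and open in $H$, so it contains a point $p$ with $p_n>0$. The continuous map $\varphi-p$ on $K$ satisfies all three conditions:

- Condition 1 holds because $|\varphi-p-g|\le|\varphi-c-g|+|c-p|<2$.
- Condition 2 holds because, by $(*)$, its last coordinate equals $-p_n$ on $K\cap\partial S$.
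- Condition 3 holds because its only zero is $\varphi^{-1}(p)$, which lies in $B$.

The conditions are strict inequalities on compact sets, so they survive small uniform perturbations. By Lemma (a), some polynomial map satisfies them.

**If $B\in E$, then $B$ meets $S$.** Let $f$ satisfy conditions 1–3. By condition 3, it is enough to find a zero of $f$ in $K$. Define

$$r(w)=(w_1,\dots,w_{n-1},\max\{w_n,0\}).$$

The map $r:\mathbb R^n\to H$ is $1$-Lipschitz and fixes $c$. For $y\in D$ and $z=\varphi^{-1}(y)\in K$, condition 1 gives

$$|y-f(z)-c|\le|\varphi(z)-c-g(z)|+|g(z)-f(z)|<3 .$$

So $y\mapsto r\big(y-f(\varphi^{-1}(y))\big)$ is a continuous self-map of the compact convex set $D$. By Brouwer's theorem it has a fixed point $y$. With $z=\varphi^{-1}(y)$, this reads

$$y=r\big(y-f(z)\big).$$

If $y_n=0$, then $z\in K\cap\partial S$, and condition 2 makes the last coordinate of the right side positive, a contradiction. Hence $y_n>0$. The only preimage of such a point under $r$ is the point itself, so $y-f(z)=y$. Thus $f(z)=0$. ∎

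## 4. The version for co-c.e. sets

The other form of the main result of [3] follows by the same short reduction as there.

A closed set is *co-c.e.* if its complement is the union of a c.e. set of rational balls. It is a *computable closed set* if, in addition, the rational balls that meet it form a c.e. set. The space $X$ is *locally computable* if every compact set is contained in a computable compact set.

**Corollary** (cf. [3, Theorem 6.4]). *Let $X$ be locally computable, and let $S\subseteq X$ be a compact manifold with boundary. If $S$ and $\partial S$ are co-c.e. closed sets, then $S$ is a computable closed set.*

*Proof.* Take a computable compact set $A\supseteq S$, and let $C$ be $S$ or $\partial S$. A finite union $J$ of rational balls covers $C$ if and only if $A\subseteq J\cup(X\setminus C)$. By compactness, this holds if and only if $A$ is covered by $J$ together with finitely many of the balls enumerated for $X\setminus C$. That is semidecidable. So $S$ and $\partial S$ are semicomputable, and the Theorem applies. ∎

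**Remark.** The algorithm never computes $\varphi$, $c$, $V$ or a fixed point. Besides the enumerations of the covers of $S$ and $\partial S$, it uses only the finite data $(j,\rho,g)$ for finitely many charts. The proof therefore holds relative to any oracle. In the terminology of [6], it shows that $(S,\partial S)$ has strong computable type.

## Appendix: proof of $(*)$

Suppose that two charts satisfy $\varphi_n(z)=0<\psi_n(z)$. Restrict them to a common domain $U$, and put $\theta=\varphi\circ\psi^{-1}$ and $b=\psi(z)$. Since $b_n>0$, the set $\psi(U)$ contains a closed Euclidean ball $P$ with centre $b$ and some radius $s>0$.

The compact set $\theta(P)$ lies in $\varphi(U)$, which is open in $H$. So, with $e_n=(0,\dots,0,1)$, the map

$$u_t(y)=\theta^{-1}\big(\theta(y)+te_n\big)$$

is defined and continuous on $P$ for all small $t\ge0$. It tends uniformly to the identity as $t\to0$. Fix $t>0$ with $|u_t(y)-y|\le s$ on $P$.

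Then $y\mapsto b+y-u_t(y)$ maps $P$ into itself, so it has a fixed point $y$. This means $u_t(y)=b$, that is, $\theta(y)+te_n=\varphi(z)$. The last coordinate is at least $t$ on the left and is $0$ on the right, a contradiction. ∎
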